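\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TV}{\operatorname{TV}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\vl}{\operatorname{vl}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}

\title{A short proof of cutoff for the asymmetric shelf shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the asymmetric shelf shuffle, each of $n$ cards is sent to one of $m$ shelves at random, where it goes above the pile with probability $p$ and below it otherwise. Tripathi (2026) proved that for $p\neq 1/2$ and $m=\lfloor cn^{3/2}\rfloor$, the total variation distance between the shuffled deck and a uniform deck is
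\[
1-2\Phi\left(-\frac{|2p-1|}{4\sqrt3\,c}\right)+O_{c,p}(n^{-1/2}).
\]
We give a short proof, with an error bound that is uniform in $p\in[0,1]$ and explicit in $c$. Given the top/bottom choices, the probability of a permutation is $m^{-n}$ times a single binomial coefficient. Expanding its logarithm reduces the theorem to the Berry--Esseen bound for i.i.d.\ uniform random variables. The same expansion yields the profiles in separation and in relative entropy.
\end{abstract}

\maketitle

\section{Introduction}

For a few shuffling schemes, one can describe exactly how the distance from uniformity falls from $1$ to $0$. The model case is the riffle shuffle, for which Bayer and Diaconis~\cite{BD} computed the law of the deck and deduced a Gaussian cutoff profile. The book~\cite{DF} surveys the subject. This paper concerns a biased version of a casino shuffling machine, which first appeared in work on card guessing~\cite{Kuba,CKT}.

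\begin{definition}[Asymmetric shelf shuffle]
Let $m\geq1$ and $p\in[0,1]$. In an $(m,p)$-shelf shuffle, the cards $n,n-1,\ldots,1$ are dealt in this order. Each card receives a uniform shelf in $[m]=\{1,\ldots,m\}$ and a coin that shows \emph{top} with probability $p$ and \emph{bottom} with probability $q=1-p$. All shelves and coins are independent. The card joins the pile on its shelf at the end named by its coin. Finally, the piles are stacked in order, with the first shelf uppermost, and the deck is read from the top.
\end{definition}

Diaconis, Fulman, and Holmes~\cite{DFH} found the law of the deck for $p=1/2$. Chen and Ottolini~\cite{CO} proved that the cutoff in that case occurs at $m\asymp n^{5/4}$, by comparing the law with exponential tilts of the uniform measure. Tripathi~\cite{Tri} found the law for general $p$. For $p\neq1/2$, he adapted the tilting method to obtain the total variation profile at $m\asymp n^{3/2}$, and he also obtained the profiles in relative entropy and separation. Statistics of the shuffled deck are studied in~\cite{TriStat}.

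The purpose of this paper is to give a simpler proof of Tripathi's cutoff theorem. The only earlier proof that we know is the one in~\cite{Tri}. We use no result from the papers above, and our only input beyond elementary probability is the classical Berry--Esseen theorem.

\subsection{Setup and main results}

Let $n\geq2$. Write $\nu_{n,m}^{(p)}$ for the law on $S_n$ of the shuffled deck, $\nu_n$ for the uniform measure, and $\Phi$ for the standard Gaussian distribution function. The constants in $O(\cdot)$ are absolute, and those in $O_c(\cdot)$ depend only on $c$.

A position $i\in[n-1]$ is an \emph{ascent} of $\pi\in S_n$ if $\pi_i<\pi_{i+1}$, and a \emph{descent} otherwise. A position $1<i<n$ is a \emph{valley} if $\pi_{i-1}>\pi_i<\pi_{i+1}$. Their numbers are denoted by $\asc(\pi)$, $\des(\pi)$, and $\vl(\pi)$. Our starting point is the following form of the law.

\begin{theorem}\label{thm:law}
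Let $\pi\in S_n$ have $a$ ascents, $d$ descents, and $v$ valleys. Then
\begin{equation}\label{eq:law}
\nu_{n,m}^{(p)}(\pi)=\frac1{m^n}\,\E_\pi\binom{m+G}{n},
\end{equation}
where, under $\E_\pi$, the variable $G$ is distributed as $v+\Bin(a-v,p)+\Bin(d-v,q)$ with independent binomials.
\end{theorem}

The expectation in~\eqref{eq:law} is the coefficient of $u^n$ in
\[
\E_\pi(1+u)^{m+G}=(1+u)^{m+v}(1+pu)^{a-v}(1+qu)^{d-v},
\]
so Theorem~\ref{thm:law} is equivalent to~\cite[Corollary 1.4]{Tri}. We use it to prove the main theorem.

\begin{theorem}\label{thm:cutoff}
For all $n\geq2$, $m\geq1$, and $p\in[0,1]$,
\begin{equation}\label{eq:uniform}
\TV\bigl(\nu_{n,m}^{(p)},\nu_n\bigr)
=1-2\Phi\left(-\frac{|2p-1|\,n^{3/2}}{4\sqrt3\,m}\right)
+O\left(\frac1{\sqrt n}+\frac{n^4}{m^3}\right).
\end{equation}
In particular, if $c>0$ is fixed and $m=\lfloor cn^{3/2}\rfloor$, then
\begin{equation}\label{eq:profile}
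\TV\bigl(\nu_{n,m}^{(p)},\nu_n\bigr)
=1-2\Phi\left(-\frac{|2p-1|}{4\sqrt3\,c}\right)+O_c(n^{-1/2}).
\end{equation}
\end{theorem}

Equation~\eqref{eq:profile} is~\cite[Theorem 1.5]{Tri}, with a constant that no longer depends on $p$. The other two profiles, \cite[Theorems 1.6 and 1.7]{Tri}, need only a few more lines. For a probability measure $\mu$ on $S_n$, put
\[
\sep(\mu)=1-\min_{\pi\in S_n} n!\,\mu(\pi),
\qquad
\Ent(\mu)=\sum_{\pi\in S_n}\mu(\pi)\log\bigl(n!\,\mu(\pi)\bigr).
\]

\begin{theorem}\label{thm:other}
Fix $p\in[0,1]$ and $c>0$. As $n\to\infty$,
\[
\sep\bigl(\nu^{(p)}_{n,\lfloor cn^2\rfloor}\bigr)\longrightarrow 1-e^{-|2p-1|/(2c)},
\qquad
\Ent\bigl(\nu^{(p)}_{n,\lfloor cn^{3/2}\rfloor}\bigr)\longrightarrow\frac{(2p-1)^2}{24c^2}.
\]
\end{theorem}

\subsection{Comparison with the earlier proof}

The proof in~\cite{Tri} expands the law according to the number of occupied shelves. This produces an exponential tilt times a correction factor, which is shown to be nearly constant by tail bounds and a discrete Taylor formula. The law is then compared with a normalized descent tilt through $L^2$ estimates. Finally, real-rootedness of the Eulerian polynomials gives normal approximations under both the tilted and the uniform measure.

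Two changes remove these steps. First, we condition on the coins. The logarithm of the likelihood ratio can then be expanded directly, constant term included, and Jensen's inequality disposes of the one nonlinear correction. Second, we write total variation as the mean of a bounded Lipschitz function of this logarithm. An $L^1$ estimate under the uniform measure therefore suffices, and no auxiliary measure on $S_n$ is needed.

\subsection{Riffle shuffle and symmetric shelf shuffle}

For $p=1$, the shelf shuffle is the inverse of a riffle shuffle with $m$ packets. Then $G=a$ is deterministic, and~\eqref{eq:law} and the limit in~\eqref{eq:profile} are due to Bayer and Diaconis~\cite{BD}. Our count of shelf assignments and our expansion of the binomial coefficient follow their approach, applied conditionally on the coins. See~\cite{FP} for such counts in the language of $P$-partitions.

For $p=1/2$, we have $G\sim v+\Bin(n-1-2v,1/2)$, and~\eqref{eq:law} is~\cite[Theorem 3.1]{DFH}. Chen and Ottolini~\cite{CO} already work with that formula as a binomial average, and they also tilt the binomial variable. In this case the main term of~\eqref{eq:uniform} vanishes, and we do not recover their finer profile at $m\asymp n^{5/4}$.

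\section{Proofs}

We begin with Theorem~\ref{thm:law}. We then deduce Theorem~\ref{thm:cutoff} from an expansion of the likelihood ratio and a standard lemma on uniform permutations, both of which are proved in Section~\ref{sec:remaining}. The last two subsections prove Theorem~\ref{thm:other}.

\subsection{Proof of Theorem~\ref{thm:law}}

\begin{proof}
If two cards share a shelf, the smaller is dealt later, so it lies above the larger exactly when its coin shows top. Accordingly, call $i\in[n-1]$ \emph{good} if $i$ is an ascent and the coin of $\pi_i$ shows top, or if $i$ is a descent and the coin of $\pi_{i+1}$ shows bottom. Let $G$ be the number of good positions.

Condition on the coins, and let $s_i$ be the shelf of card $\pi_i$. The deck equals $\pi$ if and only if $\pi_i$ lies above $\pi_{i+1}$ for every $i$, that is,
\[
s_i\leq s_{i+1}\quad\text{for good } i,
\qquad
s_i<s_{i+1}\quad\text{for all other } i.
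\]
Adding to each $s_i$ the number of good positions less than $i$ maps these sequences bijectively onto the strictly increasing sequences of length $n$ in $[m+G]$. The conditional probability of $\pi$ is therefore $m^{-n}\binom{m+G}{n}$.

Two positions use the same coin only if they are $j-1$ and $j$ for a valley $j$, and then exactly one of them is good. The other $a-v$ ascents and $d-v$ descents use distinct coins, so they are good independently, with probabilities $p$ and $q$ respectively. Hence $G$ has the stated law.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cutoff}}

Set
\[
L(\pi)=n!\,\nu_{n,m}^{(p)}(\pi),\qquad
Y(\pi)=\frac{n-1}2-\des(\pi),\qquad
\delta=2p-1,\qquad t=\frac nm .
\]

\begin{proposition}\label{prop:expansion}
If $m\geq2n$, then for every $\pi\in S_n$, with $Y=Y(\pi)$ and $v=\vl(\pi)$,
\[
\log L(\pi)=\delta tY-\frac{\delta^2nt^2}{24}
+O\left(nt^3+t^2\Bigl(1+\frac{Y^2}{n}+\Bigl|v-\frac n3\Bigr|\Bigr)\right).
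\]
\end{proposition}

\begin{lemma}\label{lem:uniform}
A uniform permutation $\pi\in S_n$ can be coupled with $Z_n=n^{-1/2}(\xi_1+\cdots+\xi_n)$, where the $\xi_i$ are i.i.d.\ uniform on $[-\sqrt3,\sqrt3]$, so that
\[
\bigl|Y(\pi)-\sqrt{n/12}\;Z_n\bigr|\leq\tfrac12 .
\]
Moreover, $\E[Y(\pi)^2]=O(n)$ and $\E\,|\vl(\pi)-n/3|=O(\sqrt n)$.
\end{lemma}

The Berry--Esseen theorem~\cite[Section XVI.5]{Feller} states that for i.i.d.\ summands $\xi_i$ with mean $0$ and variance $1$, as here,
\begin{equation}\label{eq:BE}
\sup_{z\in\mathbb R}|\Pbb(Z_n\leq z)-\Phi(z)|\leq 3\,\E|\xi_1|^3\,n^{-1/2}.
\end{equation}
The argument below is a quantitative form of a step familiar from Le Cam's theory of local asymptotic normality~\cite{LY}.

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
If $m<2n$, then $n^4/m^3>1/8$ and~\eqref{eq:uniform} is trivial. Let $m\geq 2n$, take $\pi$ and $Z_n$ from Lemma~\ref{lem:uniform}, and put $\lambda=\delta t\sqrt{n/12}$. The proposition and the lemma give
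\begin{equation}\label{eq:LAN}
\log L(\pi)=\lambda Z_n-\frac{\lambda^2}2+R,
\qquad
\E|R|=O\bigl(t+t^2\sqrt n+nt^3\bigr)=O\bigl(n^{-1/2}+nt^3\bigr).
\end{equation}
The last step uses $x+x^2\leq2(1+x^3)$ with $x=t\sqrt n$.

The function $f(x)=\max(1-e^x,0)$ is monotone and $1$-Lipschitz, with values in $[0,1]$. Hence
\[
\TV\bigl(\nu_{n,m}^{(p)},\nu_n\bigr)=\E f(\log L(\pi))
=\E f\bigl(\lambda Z_n-\lambda^2/2\bigr)+O\bigl(n^{-1/2}+nt^3\bigr).
\]
The last expectation equals $\int_0^1\Pbb\bigl(f(\lambda Z_n-\lambda^2/2)>y\bigr)\,dy$, and each set $\{z: f(\lambda z-\lambda^2/2)>y\}$ is a half-line or is empty. By~\eqref{eq:BE}, replacing $Z_n$ by a standard Gaussian $Z$ therefore costs $O(n^{-1/2})$. By the symmetry of $Z$,
\[
\E f\bigl(\lambda Z-\lambda^2/2\bigr)
=\int_{-\infty}^{|\lambda|/2}\frac{e^{-z^2/2}-e^{-(z-|\lambda|)^2/2}}{\sqrt{2\pi}}\,dz
=1-2\Phi\left(-\frac{|\lambda|}2\right).
\]
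This proves~\eqref{eq:uniform}, because $|\lambda|/2=|\delta|n^{3/2}/(4\sqrt3\,m)$ and $nt^3=n^4/m^3$. For $m=\lfloor cn^{3/2}\rfloor$ we have $n^{3/2}/m=1/c+O_c(n^{-3/2})$, and~\eqref{eq:profile} follows since $\Phi$ is Lipschitz.
\end{proof}

\subsection{Remaining proofs}\label{sec:remaining}

\subsubsection{Descents and valleys of a uniform permutation}

The representation of descents by a sum of uniform variables is classical; see Tanny~\cite{Tanny}. We use the construction of Stanley~\cite{Stanley}.

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
Let $U_1,\ldots,U_n$ be i.i.d.\ uniform on $[0,1)$, and let $W_k$ be the fractional part of $T_k=U_1+\cdots+U_k$. Given $U_1,\ldots,U_{k-1}$, the variable $W_k$ is uniform. So the $W_k$ are i.i.d., and their ranks form a uniform permutation $\pi$.

The integer part $\lfloor T_k\rfloor$ starts at $0$, increases by one when $W_{k+1}<W_k$, and is otherwise unchanged. Thus $\des(\pi)=\lfloor T_n\rfloor$ and $|Y(\pi)-(n/2-T_n)|\leq1/2$. Taking $\xi_i=\sqrt{12}\,(1/2-U_i)$ gives the coupling, and $\E[Y(\pi)^2]=O(n)$ follows from $\E Z_n^2=1$.

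Finally, $\vl(\pi)$ is the sum of the $n-2$ indicators of $\{W_{j-1}>W_j<W_{j+1}\}$. Each has mean $1/3$, and two of them are independent if their indices differ by at least $3$. So $\vl(\pi)$ has mean $(n-2)/3$ and variance at most $5n$, which gives the last claim.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:expansion}}

\begin{proof}
Fix $\pi$, let $a,d,v,G$ be as in Theorem~\ref{thm:law}, and put $X=G-(n-1)/2$. By~\eqref{eq:law},
\[
L(\pi)=\E_\pi\prod_j\left(1+\frac{X+j}{m}\right),
\]
where $j$ runs from $-(n-1)/2$ to $(n-1)/2$ in steps of one. Here $|X+j|/m\leq t\leq1/2$, while $\sum_j j=0$ and $\sum_j j^2=(n^3-n)/12$. Applying $\log(1+x)=x-x^2/2+O(|x|^3)$ to each factor, with an error that is uniform in $X$, we obtain
\begin{equation}\label{eq:product}
\log L(\pi)=\log\E_\pi\bigl[e^{tX-t^2X^2/(2n)}\bigr]-\frac{nt^2}{24}+O(nt^3+t^2).
\end{equation}

Let $K(s)=\log\E_\pi e^{sX}$. The mean and variance of $X$ are
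\[
K'(0)=pa+qd-\frac{a+d}2=\delta Y,
\qquad
K''(0)=pq\,(n-1-2v).
\]
Up to an additive constant, $X$ is a sum of fewer than $n$ independent Bernoulli variables. One with parameter $r$ contributes $r_s(1-r_s)$ to $K''(s)$ and $r_s(1-r_s)(1-2r_s)$ to $K'''(s)$, where $r_s=re^s/(1-r+re^s)\in[0,1]$. Thus $|K''|\leq n$ and $|K'''|\leq n$, and Taylor's theorem gives
\begin{equation}\label{eq:K}
K(t)=\delta tY+\frac{pq}2(n-1-2v)\,t^2+O(nt^3),
\qquad |K'(t)|\leq|Y|+nt .
\end{equation}

To remove the term in $X^2$ from~\eqref{eq:product}, let $\widetilde\E$ be the expectation with density $e^{tX-K(t)}$ relative to $\E_\pi$. Then $\widetilde\E X^2=K'(t)^2+K''(t)\leq2Y^2+2n^2t^2+n$. By Jensen's inequality,
\[
0\leq K(t)-\log\E_\pi\bigl[e^{tX-t^2X^2/(2n)}\bigr]
=-\log\widetilde\E\, e^{-t^2X^2/(2n)}
\leq\frac{t^2}{2n}\,\widetilde\E X^2
\leq\frac{t^2Y^2}{n}+nt^4+t^2 .
\]
Within the claimed error, $\log L(\pi)$ is therefore $K(t)-nt^2/24$. The proposition now follows from~\eqref{eq:K}, since $4pq=1-\delta^2$ gives
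\[
\frac{pq}2(n-1-2v)-\frac n{24}=-\frac{\delta^2n}{24}-pq\left(v-\frac n3+\frac12\right).\qedhere
\]
\end{proof}

\subsection{Separation profile}

\begin{proof}[Proof of the first limit in Theorem~\ref{thm:other}]
For $m=\lfloor cn^2\rfloor$ we have $nt\to1/c$. Since $|Y|$ and $v$ are at most $n$, Proposition~\ref{prop:expansion} gives $\log L(\pi)=\delta tY(\pi)+O_c(1/n)$ uniformly in $\pi$. The extreme values of $Y$ are $\pm(n-1)/2$, attained at the identity and its reversal. Hence $\min_\pi\log L(\pi)\to-|\delta|/(2c)$.
\end{proof}

\subsection{Relative entropy profile}

\begin{proof}[Proof of the second limit in Theorem~\ref{thm:other}]
For $m=\lfloor cn^{3/2}\rfloor$, the parameter $\lambda$ in~\eqref{eq:LAN} tends to $\ell=\delta/(\sqrt{12}\,c)$, and $\E|R|\to0$. So $\log L(\pi)$ converges in distribution to $\ell Z-\ell^2/2$.

Proposition~\ref{prop:expansion} and the coupling also give the deterministic bound $R=O(t+nt^2)=O_c(1)$. The inequality $\sinh(x)/x\leq e^{x^2/6}$ gives $\E e^{2\lambda Z_n}\leq e^{2\lambda^2}$. Thus $\E L^2=O_c(1)$, so the variables $L\log L$ are uniformly integrable, and
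\[
\Ent\bigl(\nu_{n,m}^{(p)}\bigr)=\E[L\log L]
\longrightarrow\E\left[\Bigl(\ell Z-\frac{\ell^2}2\Bigr)e^{\ell Z-\ell^2/2}\right]
=\frac{\ell^2}2=\frac{\delta^2}{24c^2}.\qedhere
\]
\end{proof}

\end{document}
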